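\documentclass[12pt]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref, fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\renewcommand{\mod}[1]{\ ({\rm mod\ }#1)}
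\renewcommand\Re{\operatorname{Re}}

\numberwithin{equation}{section}

\title[Variance of sums of two squares in progressions]
{The variance of sums of two squares in arithmetic progressions: Large moduli and $z$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodetsky and Rodgers have conjectured that the variance of the sums of two squares up to $x$ among the residue classes modulo a prime $q$ satisfies
$$ V(x;q)\sim G\Big(\frac{\log q}{\log x}\Big)\frac{Kx}{\sqrt{\log x}}, $$
where $K$ is the Landau--Ramanujan constant and $G$ is a distribution function attached to the $z$-measures on partitions. Under the Riemann hypothesis for Dirichlet $L$-functions, a proof of which has recently been announced, we establish this formula for all but $O(x^{3/4+\eps})$ odd moduli $q\leq x$. We also prove it on average over odd moduli exceeding $x^{1/2+\eps}$, and we obtain a lower bound of the predicted order for every modulus between $x^{2/3+\eps}$ and $x$.
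\end{abstract}

\maketitle

\section{Introduction}

The variance of an arithmetic sequence in residue classes has been studied since the work of Barban, Davenport and Halberstam on primes; see~\cite{Harper} for an account of the subject. In this paper we consider the indicator function $b$ of the positive integers which are sums of two squares. By Landau's theorem,
$$ B=B(x):=\sum_{n\leq x}b(n)\sim\frac{Kx}{\sqrt{\log x}},\qquad K:=\frac1{\sqrt2}\prod_{p\equiv3\mod4}\Big(1-\frac1{p^2}\Big)^{-1/2}. $$
The variance of $b$ modulo $q$ is
$$ V(x;q):=\sum_{h\mid q}\ \ssum{a\mod q\\(a,q)=h}\Big(\ssum{n\leq x\\n\equiv a\mod q}b(n)-\frac1{\vphi(q/h)}\ssum{n\leq x\\(n,q)=h}b(n)\Big)^2. $$
When $q$ is prime, only the reduced classes contribute. Since $b$ vanishes on the class $3\bmod 4$, we will state our asymptotic formulas for odd $q$.

A random set of the same density would have variance close to $B$. On the basis of a theorem in $\mathbb F_q[T]$ and of numerical data, Gorodetsky and Rodgers~\cite{GR} conjectured that the true value is smaller. Namely, for fixed $0<\vth<1$ and primes $q=x^{\vth+o(1)}$, one should have
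\begin{equation}\label{eq:conj}
V(x;q)=(G(\vth)+o(1))B,\qquad G(\vth):=\PP\big(Y\alpha\leq\vth\ \text{ and }\ (1-Y)\alpha'\leq\vth\big).
\end{equation}
Here $Y,\alpha,\alpha'$ are independent, $Y$ has the law ${\rm Beta}(\frac14,\frac14)$, and $\alpha,\alpha'$ have the limit law of $\lambda_1/n$, where $\lambda_1$ is the largest part of a partition of $n$ drawn from the $z$-measure with $z=\frac12$. We recall this measure in Section~\ref{sec:z}.

To our knowledge, \eqref{eq:conj} was not known for any $\vth<1$, even on average over $q$ and under the Riemann hypothesis for Dirichlet $L$-functions (GRH). The closest result is due to Mastrostefano~\cite{Mastrostefano}, who proved that $\sum_{q\leq Q}V(x;q)\gg_\eps QB$ for $x^{1/2+\eps}\leq Q\leq x$. The general asymptotic formulas of Vaughan~\cite{Vaughan} and Harper~\cite{Harper} do not cover this problem: they concern sequences which have a constant density, or for which the diagonal terms dominate, or which resemble the set of all integers.

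We write $\vth_q:=\log q/\log x$. Our main result confirms the conjecture for almost all large moduli.

\begin{theorem}\label{thm:almostall}
Assume GRH, and fix $\eps>0$. For all odd $q\leq x$, with at most $O_\eps(x^{3/4+\eps})$ exceptions, we have
$$ V(x;q)=\big(G(\vth_q)+o(1)\big)\frac{Kx}{\sqrt{\log x}} $$
as $x\to\infty$, uniformly in $q$.
\end{theorem}

In particular, for each $\frac34<\vth<1$ the conjecture holds for almost all primes $q\in(x^\vth,2x^\vth]$. We will see along the way that
\begin{equation}\label{eq:Gseries}
G(1-\delta)=1-\frac4\pi\,\delta^{1/2}-\frac2{15\pi}\,\delta^{5/2}-\cdots\qquad(0\leq\delta\leq\tfrac12),
\end{equation}
and that $G$ is continuous and strictly increasing on $[\frac12,1]$.

By GRH we mean that no Dirichlet $L$-function vanishes in the half-plane $\Re s>\frac12$. A proof of this statement was announced by Alp\"oge~\cite{Alpoge} in November 2026, and a written account is given by Liu~\cite[Theorem~1.1]{Liu}. Granting it, all our results are unconditional. As these works are very recent, we keep GRH as a hypothesis.

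Our second result concerns smaller moduli, as well as those left out of Theorem~\ref{thm:almostall}.

\begin{theorem}\label{thm:general}
Assume GRH, fix $\eps>0$, and let $x$ be large.
\begin{enumerate}[(i)]
\item Uniformly for $x^{1/2+\eps}\leq Q\leq x/3$, we have
$$ \frac2Q\ssum{Q<q\leq2Q\\q\ {\rm odd}}V(x;q)=\big(G(\vth_Q)+o(1)\big)B. $$
\item For every integer $q$ with $x^{2/3}\leq q\leq x$, we have
$$ V(x;q)\geq\big(G(\vth_q)-G(1-\tfrac12\vth_q)-\eps\big)B. $$
\item There exists $c=c(\eps)>0$ such that, for $x^{1/2}\leq Q\leq x/2$, all but $O_\eps(Q^{1-c})$ integers $q\in(Q,2Q]$ satisfy
$$ V(x;q)\geq\big(G(\vth_q)-G(\tfrac12)-\eps\big)B. $$
\end{enumerate}
\end{theorem}

Thus $V(x;q)\gg B$ for every prime $q=x^{\vth+o(1)}$ when $\frac23<\vth<1$, and for almost all such primes when $\frac12<\vth<1$. We do not prove~\eqref{eq:conj} for every prime, and we say nothing about $\vth\leq\frac12$.

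The proof starts by subtracting an explicit main term from the correlations of $b$, and we are left with a sum of remainders over the shifts $h=qk$. On average over $q$, we estimate this sum by Hooley's divisor switching~\cite{Hooley}, in the Fourier-analytic form used by Goldston and Vaughan~\cite{GV}. The complementary divisor $k$ may be a multiple of $4$ even though $q$ is odd. The non-principal character $\chi_4\bmod 4$ must therefore be carried in the main term together with the principal one, and it accounts for half of the deficit $1-G(\vth)$. We identify this deficit by showing that a sum over denominators and a sum over partitions have the same limiting Laplace transform.

\begin{remark}
The exponents $\frac34$, $\frac12$ and $\frac23$ are those obtained under GRH for the primes by Friedlander and Goldston~\cite{FG} and by Goldston and Y{\i}ld{\i}r{\i}m~\cite{GY}, where the main term is $x\log q$. Our passage to almost all moduli through a mean square over shifts is as in those works. Discarding part of the circle by positivity, as we do for the lower bounds, is an idea used by Harper and Soundararajan~\cite{HS}. For the divisor functions $d_k$ with $k$ an integer, a smoothed analogue of Theorem~\ref{thm:general}(i) is due to Rodgers and Soundararajan~\cite{RS}; there the role of $G$ is played by a piecewise polynomial.
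\end{remark}

\section{Proof of Theorems \ref{thm:almostall} and \ref{thm:general}}

We assume GRH throughout, and set $\ell:=\log x$ and $P:=\sqrt x$. We fix $0<\kappa<\frac1{100}$, which will be chosen small in terms of $\eps$. Implied constants and $o(1)$ terms may depend on $\kappa$. The notation $X\prec X'$ means that $|X|\ll_\eta x^\eta X'$ for every $\eta>0$. Fractions written $a/r$ are in lowest terms, a starred sum runs over reduced classes, and $\e(t):=\e^{2\pi it}$. Finally,
$$ S(\theta):=\sum_{n\leq x}b(n)\e(n\theta). $$

\subsection{The exponential sum near a rational point}

For a Dirichlet character $\chi$, let $F(s,\chi):=\sum_nb(n)\chi(n)n^{-s}$. Comparing Euler products gives
\begin{equation}\label{eq:Fsquare}
F(s,\chi)^2=L(s,\chi)L(s,\chi\chi_4)\Big(1-\frac{\chi(2)}{2^s}\Big)^{-1}\prod_{p\equiv3\mod4}\Big(1-\frac{\chi(p)^2}{p^{2s}}\Big)^{-1}.
\end{equation}
Hence $F(s,\chi)$ is holomorphic for $\Re s>\frac12$, unless $\chi$ or $\chi\chi_4$ is principal. Among the characters modulo $r$, these exceptions are exactly those which are trivial on
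$$ \cH_r:=\{y\in(\Z/r\Z)^\times:\ y\equiv1\bmod(4,r)\}. $$
Note that every sum of two squares coprime to $r$ lies in $\cH_r$. We write $F(s)=\prod_pF_p(s)$ for the untwisted series. The function $Z(s):=(s-1)^{1/2}F(s)$ is holomorphic and non-zero for $\Re s>\frac12$. It is positive for real $s>\frac12$, and $Z(1)=K\sqrt\pi$.

For $\Re u<\frac12$ we define
$$ g_u(a/r):=\prod_{p\mid r}F_p(1-u)^{-1}\sum_{d\mid r^\infty}\frac{b(d)}{d^{1-u}}\cdot\frac1{|\cH_r|}\sum_{y\in\cH_r}\e\Big(\frac{ady}r\Big), $$
and for real $u,v<\frac12$ we put
$$ f_r(u,v):=\sums_{a\mod r}g_u(a/r)\overline{g_v(a/r)}. $$

\begin{lemma}\label{lem:local}
Let $0\leq u,v<\frac12$. Given a prime $p$, put $\omega_j:=p^{ju}$ if $b(p^j)=1$, and $\omega_j:=p^{(j+1)u-1}$ otherwise. Then for $k\geq1$,
\begin{equation}\label{eq:local}
\vphi(p^k)g_u(a/p^k)=\omega_k-\omega_{k-1}+\1_{p=2,\,k\geq2}\ i\chi_4(a)(2\omega_{k-2}-\omega_{k-1}).
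\end{equation}
For general $r$, the number $g_u(a/r)$ depends on $a$ only modulo $(4,r)$. Its modulus is independent of $a$ and is at most $3r^u/\vphi(r)$. As $u$ varies, it stays in a fixed closed quadrant. The function $r\mapsto f_r(u,v)$ is multiplicative and non-negative.
\end{lemma}

\begin{proof}
The mean of $\e(ady/p^k)$ over $y\in\cH_{p^k}$ is
$$ \frac{p^k\1_{p^k\mid d}-p^{k-1}\1_{p^{k-1}\mid d}}{\vphi(p^k)}, $$
except when $p=2$, $k\geq2$ and $2^{k-2}\,\|\,d$, in which case it is $i\chi_4(a)$. Since
$$ F_p(1-u)^{-1}\sum_{m\geq j}b(p^m)p^{-m(1-u)}=\omega_jp^{-j}, $$
we obtain~\eqref{eq:local}. We have $0<\omega_j\leq p^{ju}$. The difference $\omega_k-\omega_{k-1}$ is negative if $b(p^k)=0$ and non-negative otherwise, and $2\omega_{k-2}-\omega_{k-1}>0$ when $p=2$.

Now write $a/r\equiv\sum_{p^k\|r}a_p/p^k\bmod1$. The group $\cH_r$ is the product of the groups $\cH_{p^k}$. If $b(d)=1$, then the part of $d$ coprime to $p$ lies in $\cH_{p^k}$, and can be absorbed into the variable $y$. Therefore $g_u(a/r)=\prod_{p^k\|r}g_u(a_p/p^k)$, and the remaining claims follow from~\eqref{eq:local}. In $f_{2^k}(u,v)$ the cross terms cancel, since $\chi_4$ has mean zero.
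\end{proof}

We set $u_0:=\frac12-\kappa$, and define
$$ \rho_{a/r}(t):=\frac{\1_{0<t\leq x}}\pi\int_0^{u_0}Z(1-u)g_u(a/r)t^{-u}\frac{\dd u}{\sqrt u},\qquad W_{a/r}(\beta):=\int_0^x\rho_{a/r}(t)\e(\beta t)\dd t. $$
The function $W_{a/r}(\beta)$ is our approximation to $S(a/r+\beta)$. We denote the error, and the mass carried by the denominator $r$, by
$$ E_{a/r}(\beta):=S(a/r+\beta)-W_{a/r}(\beta),\qquad\mu_r:=\sums_{a\mod r}\int_0^x|\rho_{a/r}(t)|^2\dd t. $$

\begin{lemma}\label{lem:major}
Let $r\leq x$, $\beta\in\R$ and $1\leq N\leq x$. We have the bounds
\begin{align}
|W_{a/r}(\beta)|^2&\prec y^2+y^{1+2\kappa},\qquad\text{where }y:=\frac x{r(1+x|\beta|)},\label{eq:Wcrude}\\
|W_{a/r}(\beta)|^2&\ll\frac{x\mu_r}{\vphi(r)}(1+x|\beta|)^{-1-2\kappa},\label{eq:Wsharp}
\end{align}
and
\begin{equation}\label{eq:E}
\sums_{a\mod r}\ \sup_{|\beta|\leq N/x}|E_{a/r}(\beta)|^2\ll x^{1+3\kappa}rN.
\end{equation}
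\end{lemma}

\begin{proof}
For $0\leq u\leq u_0$ we have $\int_0^xt^{-u}\e(\beta t)\dd t\ll(x/(1+x|\beta|))^{1-u}$. Together with $g_u(a/r)\prec r^{u-1}$, this gives~\eqref{eq:Wcrude}. It also gives
$$ W_{a/r}(\beta)\ll x\sigma_r(1+x|\beta|)^{-1/2-\kappa},\qquad\sigma_r:=\int_0^{u_0}Z(1-u)|g_u(a/r)|x^{-u}\frac{\dd u}{\sqrt u}. $$
As $g_u(a/r)$ stays in one quadrant, we have $|\rho_{a/r}(t)|\gg\sigma_r$ for $0<t\leq x$. Thus $\mu_r\gg\vphi(r)x\sigma_r^2$, and~\eqref{eq:Wsharp} follows.

For~\eqref{eq:E} we argue in the manner of Baker and Harman~\cite{BH}, who treated the M\"obius function. Let $D(s,a/r):=\sum_nb(n)\e(an/r)n^{-s}$. On $(\Z/r\Z)^\times$ we may expand $\e(dm/r)=\sum_\chi\gamma_d(\chi)\chi(m)$, with $\sum_\chi|\gamma_d(\chi)|^2=1$. Writing $n=dm$ with $d\mid r^\infty$ and $(m,r)=1$, we find that
$$ D(s,a/r)=\sum_{d\mid r^\infty}\frac{b(d)}{d^s}\sum_{\chi\mod r}\gamma_d(\chi)\chi(a)F(s,\chi). $$
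If $\chi$ is trivial on $\cH_r$, then $F(s,\chi)=F(s)\prod_{p\mid r}F_p(s)^{-1}$. These characters contribute $g_{1-s}(a/r)Z(s)(s-1)^{-1/2}$ in total, and the others contribute a function holomorphic for $\Re s>\frac12$.

Put $\sigma:=\frac12+\kappa$. By~\eqref{eq:Fsquare} and the Lindel\"of bound, which follows from GRH \cite[Section~5.7]{IK}, we have $F(s,\chi)\prec1$ when $\sigma\leq\Re s\leq2$, $|{\rm Im}\,s|\leq x^2$ and $|s-1|\geq\frac14$. Since $\sum_{d\mid r^\infty}d^{-1/2}\prec1$, Minkowski's inequality and orthogonality show that for such $s$,
\begin{equation}\label{eq:Dmean}
\sums_{a\mod r}|D(s,a/r)|^2\prec r.
\end{equation}
We apply Perron's formula truncated at height $x^2$, and move the contour to $\Re s=\sigma$, going around the cut $[\sigma,1]$. For $1\leq t\leq x$ this yields
$$ \sum_{n\leq t}b(n)\e\Big(\frac{an}r\Big)=\int_0^t\rho_{a/r}(t')\dd t'+\frac1{2\pi}\int_{-x^2}^{x^2}D(\sigma+i\tau,a/r)\frac{t^{\sigma+i\tau}}{\sigma+i\tau}\dd\tau+O(1), $$
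the first term being the contribution of the cut. By partial summation, for $|\beta|\leq N/x$,
$$ E_{a/r}(\beta)\prec N+\int_{-x^2}^{x^2}|D(\sigma+i\tau,a/r)I_\beta(\tau)|\dd\tau,\qquad I_\beta(\tau):=\int_1^xt^{\sigma-1+i\tau}\e(\beta t)\dd t. $$
Plancherel's theorem gives $\int_\R|I_\beta(\tau)|^2\dd\tau\ll x^{2\sigma}$. For $|\tau|\geq4\pi N$, an integration by parts gives $I_\beta(\tau)\ll x^\sigma/|\tau|$. By Cauchy--Schwarz, we deduce that
$$ |E_{a/r}(\beta)|^2\prec N^2+x^{2\sigma}\int_{-x^2}^{x^2}|D(\sigma+i\tau,a/r)|^2\Big(\1_{|\tau|\leq4\pi N}+\frac1{1+|\tau|}\Big)\dd\tau. $$
The right hand side does not depend on $\beta$, and summing it with~\eqref{eq:Dmean} proves~\eqref{eq:E}.
\end{proof}

\subsection{The mass of the major arcs}

We now estimate $M(R):=\sum_{r\leq R}\mu_r$. For $u,v\geq0$ and $w>u+v$, let
$$ \cL_{u,v}(w):=\frac1w\Big(\frac{(w-u)(w-v)}{w-u-v}\Big)^{1/2}=w^{-1/2}\Big(1-\frac{uv}{(w-u)(w-v)}\Big)^{-1/2}. $$
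The second expression shows that $\cL_{u,v}(w)=\sum_{n\geq0}c_nw^{-n-1/2}$, where the coefficients $c_n=c_n(u,v)$ are non-negative, with $c_0=1$, $c_1=0$ and $c_2=uv/2$. Thus $\cL_{u,v}(w)=\int_0^\infty\e^{-w\delta}\dd J_{u,v}(\delta)$ for the continuous increasing function
$$ J_{u,v}(\delta):=\sum_{n\geq0}\frac{c_n(u,v)\,\delta^{n+1/2}}{\Gamma(n+3/2)}. $$
We will use the continuity theorem for Laplace transforms \cite[Chapter~XIII.1, Theorem~2a]{Feller} in the following form: if the Laplace transforms of a sequence of positive measures on $[0,\infty)$ tend to $\cL_{u,v}(w)$ for every $w>u+v$, then the measures of $[0,\delta]$ tend to $J_{u,v}(\delta)$ for every $\delta\geq0$. Define
$$ \Psi(\delta):=\pi^{-3/2}\int_0^\infty\!\!\int_0^\infty J_{u,v}(\delta)\,\e^{-u-v}\frac{\dd u\dd v}{\sqrt{uv}}. $$

\begin{lemma}\label{lem:mass}
The function $\Psi$ is finite, continuous and strictly increasing on $[0,\frac12]$, with $\Psi(0)=0$. Uniformly for $\delta$ in this interval, we have
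$$ M(x^\delta)=(2\Psi(\delta)+o(1))B. $$
Moreover,
\begin{equation}\label{eq:weightedmass}
\sum_{r\leq P}\Big(\frac r{\vphi(r)}\Big)^2\mu_r\ll B.
\end{equation}
\end{lemma}

\begin{proof}
Integrating over $t$, we have
\begin{equation}\label{eq:mu}
\mu_r=\frac x{\pi^2}\int_0^{u_0}\!\!\int_0^{u_0}\frac{Z(1-u)Z(1-v)}{1-u-v}f_r(u,v)\,x^{-u-v}\frac{\dd u\dd v}{\sqrt{uv}}.
\end{equation}
By Lemma~\ref{lem:local}, we have $0\leq f_{p^k}(u,v)\leq9p^{k(u+v)}/\vphi(p^k)$ and
\begin{equation}\label{eq:fp}
(p-1)f_p(u,v)=\begin{cases}(p^u-1)(p^v-1)&\text{if }p\equiv1\mod4,\\(1-p^{2u-1})(1-p^{2v-1})&\text{if }p\equiv3\mod4.\end{cases}
\end{equation}
These two expressions are at most $p^{u+v}-1$ and $1$, respectively. Rankin's trick with the exponent $w=u+v+1/\ell$ then gives, uniformly for $0\leq u,v\leq u_0$,
\begin{equation}\label{eq:rankin}
\sum_{r\leq P}\Big(\frac r{\vphi(r)}\Big)^2f_r(u,v)\ll P^w\exp\Big(\sum_{p\equiv1\mod4}\frac1{p^{1+1/\ell}}-\sum_p\frac{\chi_4(p)}{p^{1+w}}\Big)\ll x^{(u+v)/2}\sqrt\ell.
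\end{equation}
Inserting this in~\eqref{eq:mu} proves~\eqref{eq:weightedmass}.

Next, for small $u,v\geq0$ and small $w>u+v$, \eqref{eq:fp} shows that
$$ \sum_{r\geq1}\frac{f_r(u,v)}{r^w}=\frac{\zeta(1+w)F(1+w-u-v)}{F(1+w-u)F(1+w-v)}\prod_p\mathcal A_p(u,v,w), $$
where $\mathcal A_p=1+O(p^{-3/2})$ uniformly. As $u,v,w\to0$, the factor $\mathcal A_p$ tends to
$$ \Big(1-\frac1p\Big)F_p(1)\sum_{k\geq0}f_{p^k}(0,0). $$
We evaluate the last sum with~\eqref{eq:local}. If $p\equiv1\bmod4$, it equals $1$. If $p\equiv3\bmod4$, then $g_0(a/p^k)=(-p)^{-k}$ and it equals $1+1/p$. If $p=2$, it equals $1+\sum_{k\geq2}2^{1-k}=2$, where the terms $k\geq2$ come from $\chi_4$. Therefore $\mathcal A_p\to1$ for odd $p$, and $\mathcal A_2\to2$. It follows that for fixed $u,v\geq0$ and $w>u+v$,
$$ \sum_{r\geq1}f_r(u/\ell,v/\ell)\,r^{-w/\ell}\sim\frac{2\sqrt\ell}{Z(1)}\cL_{u,v}(w)\qquad(x\to\infty). $$
By the continuity theorem,
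$$ \frac{Z(1)}{2\sqrt\ell}\sum_{r\leq x^\delta}f_r(u/\ell,v/\ell)\longrightarrow J_{u,v}(\delta). $$
For $\delta\leq\frac12$ the left hand side is $O(\e^{(u+v)/2})$ by~\eqref{eq:rankin}, and hence so is $J_{u,v}(\delta)$. This gives the stated properties of $\Psi$. We now sum~\eqref{eq:mu} over $r\leq x^\delta$ and replace $(u,v)$ by $(u/\ell,v/\ell)$. By dominated convergence,
$$ \frac{\sqrt\ell}xM(x^\delta)\longrightarrow\frac{2Z(1)}{\pi^2}\,\pi^{3/2}\Psi(\delta)=2K\Psi(\delta). $$
The convergence is uniform in $\delta$, since the left hand side is monotone and the limit is continuous.
\end{proof}

\subsection{The main term and the $z$-measure}\label{sec:z}

We use the notation of~\cite[Chapter~I]{Macdonald}. Let $s_\lambda$, $s_{\lambda/\nu}$ and $h_m$ denote the values of the Schur, skew Schur and complete symmetric functions when every power sum $p_j$ is specialized to $\frac12$. By the hook-content formula, $s_\lambda$ is the product over the boxes of $\lambda$ of $(\frac12+\text{content})/(\text{hook length})$. The $z$-measure with $z=\frac12$ gives a partition $\lambda$ of $n$ the probability $n!\,s_\lambda^2/(\frac14)_n$, where $(t)_n:=t(t+1)\cdots(t+n-1)$. It is known that under this measure $\lambda_1/n$ converges in law as $n\to\infty$; see~\cite{BO} and \cite[Section~1.2]{GR}. The limit is the variable $\alpha$ in~\eqref{eq:conj}.

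\begin{lemma}\label{lem:z}
For $0\leq\delta\leq\frac12$ we have $G(1-\delta)=1-2\Psi(\delta)$.
\end{lemma}

\begin{proof}
The variables $Y\alpha$ and $(1-Y)\alpha'$ have the same law, and they cannot both exceed $\frac12$. It is therefore enough to show that
\begin{equation}\label{eq:zgoal}
\PP(Y\alpha>1-\delta)=\Psi(\delta).
\end{equation}
Give each pair of partitions $(\lambda,\xi)$ with $|\lambda|+|\xi|=n$ the weight $s_\lambda^2s_\xi^2$. By Cauchy's identity, $\sum_\xi s_\xi^2t^{|\xi|}=(1-t)^{-1/4}$, so the total weight is $(\frac12)_n/n!\sim(\pi n)^{-1/2}$. Let $\PP_n$ be the associated probability measure. Under $\PP_n$, the size $|\lambda|$ has the beta-binomial law with parameters $(\frac14,\frac14)$, so that $|\lambda|/n$ tends in law to $Y$. Given its size, $\lambda$ follows the $z$-measure. Hence $\lambda_1/n$ tends in law to $Y\alpha$.

Let $k\leq n/2$. The pairs with $\lambda_1=n-k$ are those of the form $\lambda=(n-k,\nu)$ with $|\nu|+|\xi|=k$, the condition $\nu_1\leq n-k$ being automatic. We have
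$$ h_m=\frac{(\frac12)_m}{m!}=\frac1\pi\int_0^1\frac{y^m\dd y}{\sqrt{y(1-y)}}. $$
Expanding the Jacobi--Trudi determinant along its first row \cite[I.5, Example~29]{Macdonald}, we get
$$ s_{(m,\nu)}=\sum_{j\geq0}(-1)^jh_{m+j}\,s_{\nu/(1^j)}=\frac1\pi\int_0^1\frac{y^ms_\nu[y]\dd y}{\sqrt{y(1-y)}}. $$
Here $s_\nu[y]:=\sum_j(-y)^js_{\nu/(1^j)}$ is the Schur function specialized at $p_j=\frac12-y^j$. Applying Cauchy's identity to both $\nu$ and $\xi$ gives
$$ \sum_{\nu,\xi}s_\nu[y]s_\nu[y']s_\xi^2\,t^{|\nu|+|\xi|}=\exp\Big(\sum_{j\geq1}\frac{t^j}j\Big\{\Big(\frac12-y^j\Big)\Big(\frac12-y'^j\Big)+\frac14\Big\}\Big). $$
We replace $t$ by $t/(yy')$, and conclude that
\begin{equation}\label{eq:Pn}
\PP_n(\lambda_1\geq n-\delta n)=\frac{n!}{\pi^2(\frac12)_n}\int_0^1\!\!\int_0^1\frac{(yy')^n\sum_{k\leq\delta n}a_k}{\sqrt{y(1-y)y'(1-y')}}\dd y\dd y',
\end{equation}
where the numbers $a_k=a_k(y,y')$ are given by
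\begin{align*}
A(t):=\sum_{k\geq0}a_kt^k&=\exp\Big(\sum_{j\geq1}\frac{t^j}{2j}\big\{1+(y^{-j}-1)(y'^{-j}-1)\big\}\Big)\\
&=\frac1{1-t}\Big(\frac{(1-t/y)(1-t/y')}{1-t/(yy')}\Big)^{1/2}\qquad(0\leq t<yy').
\end{align*}
In particular $a_k\geq0$.

Put $y=\e^{-u/n}$ and $y'=\e^{-v/n}$. For fixed $u,v$ and $w>u+v$, we have $A(\e^{-w/n})\sim\sqrt n\,\cL_{u,v}(w)$. By the continuity theorem, $n^{-1/2}\sum_{k\leq\delta n}a_k\to J_{u,v}(\delta)$. On the other hand, taking $t=yy'\e^{-1/n}$ gives, for all $u,v\geq0$,
$$ \sum_{k\leq n/2}a_k\leq t^{-n/2}A(t)\leq t^{-n/2}(1-\e^{-1/n})^{-1/2}\ll\sqrt n\,\e^{(u+v)/2}. $$
The measure $y^n\dd y/\sqrt{y(1-y)}$ becomes $n^{-1}\e^{-u}(\e^{u/n}-1)^{-1/2}\dd u$. This density is bounded by, and asymptotic to, $\e^{-u}(nu)^{-1/2}$. By dominated convergence, \eqref{eq:Pn} tends to $\Psi(\delta)$.

This proves~\eqref{eq:zgoal} whenever $1-\delta$ is not an atom of $Y\alpha$. Both sides are left-continuous in $\delta$ and vanish at $\delta=0$, so it holds on all of $[0,\frac12]$.
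\end{proof}

Integrating the series for $J_{u,v}$ term by term gives~\eqref{eq:Gseries}. Combining Lemmas~\ref{lem:mass} and~\ref{lem:z}, we see that $G$ is continuous and strictly increasing on $[\frac12,1]$, and that
\begin{equation}\label{eq:MG}
M(x^\delta)=\big(1-G(1-\delta)+o(1)\big)B\qquad\text{uniformly for }0\leq\delta\leq\tfrac12.
\end{equation}

\subsection{Extraction of the main term}

Let $A_d$ be the mean of $S(a/d)$ over the reduced classes $a\bmod d$. A Ramanujan sum modulo $d$ at $n$ has modulus at most $(n,d)$, and so $A_d\prec x/d$ for $d\leq x$. The averages subtracted in the definition of $V(x;q)$ are taken over the orbits of $(\Z/q\Z)^\times$, and this averaging commutes with the Fourier transform on $\Z/q\Z$. As in~\cite{HS}, Parseval's identity therefore gives
\begin{equation}\label{eq:parseval}
V(x;q)=\frac1q\sum_{d\mid q}\ \sums_{a\mod d}|S(a/d)-A_d|^2=\frac1q\sum_{j\mod q}|S(j/q)|^2-\frac1q\sum_{d\mid q}\vphi(d)|A_d|^2.
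\end{equation}
We first determine how much of the mass $\mu_r$ is seen by the points $j/q$. Define
$$ U_r(q):=\frac1q\sums_{0\leq a<r}\ \ssum{j\in\Z\\j/q\neq a/r}|W_{a/r}(j/q-a/r)|^2. $$

\begin{lemma}\label{lem:sampling}
Uniformly for $\sqrt x\leq q\leq x$ and $1\leq P'\leq P$, we have
$$ \sum_{r\leq P'}U_r(q)=\sum_{x/q<r\leq P'}\mu_r+o(B). $$
The terms with $|j/q-a/r|>x^{\kappa-1}$ contribute $o(B)$ to the left hand side.
\end{lemma}

\begin{proof}
Put $R:=x/q$ and $d:=(q,r)$. We claim that for $r\leq P$,
\begin{equation}\label{eq:threebounds}
U_r(q)\prec q,\qquad U_r(q)\ll\frac r{\vphi(r)}\mu_r,\qquad U_r(q)-\mu_r\prec\frac{xRd}{r^2}.
\end{equation}
Each difference $j/q-a/r$ in $U_r(q)$ equals $md/(qr)$ for an integer $m\neq0$, and each $m$ arises from at most $d$ pairs $(a,j)$. In~\eqref{eq:Wcrude} we then have $y\leq q/(d|m|)$, and the first bound follows. Using~\eqref{eq:Wsharp} instead, we get
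$$ U_r(q)\ll\frac dq\cdot\frac{x\mu_r}{\vphi(r)}\sum_{m\geq1}\Big(1+\frac{xmd}{qr}\Big)^{-1-2\kappa}\ll\frac r{\vphi(r)}\mu_r, $$
on comparing the sum with an integral. If we keep only the differences exceeding $x^{\kappa-1}$, then the same computation with the exponent $-1-\kappa$ gains a factor $x^{-\kappa^2}$. In view of~\eqref{eq:weightedmass}, this proves the last assertion of the lemma.

For the third bound, let
$$ C_{a/r}(h):=\int_\R\rho_{a/r}(t+h)\overline{\rho_{a/r}(t)}\dd t=\int_\R|W_{a/r}(\beta)|^2\e(-h\beta)\dd\beta. $$
This function is continuous and supported in $|h|\leq x$. Since $\rho_{a/r}(t)\prec r^{-1}(1+(r/t)^{u_0})$, we have $|C_{a/r}(h)|\leq C_{a/r}(0)\prec x/r^2$. Poisson summation, which is justified by~\eqref{eq:Wsharp}, gives
$$ U_r(q)+\frac{\1_{r\mid q}}q\sums_{a\mod r}|W_{a/r}(0)|^2=\sum_{|k|\leq R}\ \sums_{a\mod r}\e\Big(-\frac{qka}r\Big)C_{a/r}(qk). $$
The second term on the left is $\prec xRd/r^2$ by~\eqref{eq:Wcrude}, and the term $k=0$ on the right is $\mu_r$. Recall that $C_{a/r}$ depends on $a$ only modulo $(4,r)$. By M\"obius inversion, the sum of $\e(ha/r)$ over the reduced $a$ in one class modulo $(4,r)$ is $\prec(h,r)$. The terms $k\neq0$ thus contribute $\prec xr^{-2}\sum_{1\leq k\leq R}(qk,r)\prec xRd/r^2$. This proves~\eqref{eq:threebounds}.

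Now fix $\eta>0$. By the first bound, the integers $r\leq Rx^{-\eta}$ contribute $\prec x^{1-\eta}$ to $\sum U_r(q)$. By the third bound,
$$ \sum_{Rx^\eta<r\leq P}|U_r(q)-\mu_r|\prec xR\sum_{r>Rx^\eta}\frac{(q,r)}{r^2}\prec x^{1-\eta}. $$
Let $\sum'$ denote a sum over the remaining $r\leq P$, that is those with $Rx^{-\eta}<r\leq Rx^\eta$. By the second bound, Cauchy--Schwarz and~\eqref{eq:weightedmass},
$$ {\sum}'\big(U_r(q)+\mu_r\big)\ll\Big(B\,{\sum}'\mu_r\Big)^{1/2}. $$
Lemma~\ref{lem:mass} shows that $\sum'\mu_r\leq(2\varpi(2\eta)+o(1))B$, where $\varpi$ is the modulus of continuity of $\Psi$. We conclude by letting $x\to\infty$ and then $\eta\to0$.
\end{proof}

We now subtract all the major arcs from $|S|^2$, and set
$$ T(\theta):=\ssum{a/r\in\Q\\r\leq P}|W_{a/r}(\theta-a/r)|^2,\qquad\Delta(\theta):=|S(\theta)|^2-T(\theta). $$
The function $T$ is continuous and $1$-periodic, and its $h$-th Fourier coefficient is the sum of $\e(-ha/r)C_{a/r}(h)$ over $r\leq P$ and reduced $a\bmod r$. Hence $\widehat\Delta(h):=\int_0^1\Delta(\theta)\e(-h\theta)\dd\theta$ vanishes for $|h|>x$, and $\widehat\Delta(0)=B-M(P)$.

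\begin{lemma}\label{lem:formula}
Uniformly for odd $q$ with $x^{1/2+5\kappa}\leq q\leq x$, we have
$$ V(x;q)=\big(G(\vth_q)+o(1)\big)B+\cR(q),\qquad\cR(q):=\sum_{k\neq0}\widehat\Delta(qk). $$
\end{lemma}

\begin{proof}
For odd $d$, the number $W_{a/d}(0)$ does not depend on $a$, and we denote it by $W_d$. The mean of $\Delta(j/q)$ over $j\bmod q$ is $\sum_k\widehat\Delta(qk)$. We thus obtain from~\eqref{eq:parseval} that
$$ V(x;q)=B-M(P)+\cR(q)+\sum_{r\leq P}U_r(q)+\frac1q\sum_{d\mid q}\vphi(d)\big(\1_{d\leq P}|W_d|^2-|A_d|^2\big). $$
Both $W_d$ and $A_d$ are $\prec x/d$, and $W_d-A_d\ll x^{1/2+2\kappa}$ by~\eqref{eq:E}. Whether $d\leq P$ or $d>P$, each term of the last sum is therefore $\ll x^{3/2+3\kappa}$. Their total contribution is $\ll x^{3/2+4\kappa}/q=o(B)$. By Lemma~\ref{lem:sampling}, we get $V(x;q)=B-M(x/q)+\cR(q)+o(B)$, and it remains to apply~\eqref{eq:MG}.
\end{proof}

To estimate $\cR(q)$ we will need a pointwise bound for $\Delta$.

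\begin{lemma}\label{lem:Delta}
Let $\theta=a/r+\beta$, where $r\leq2P$ and $|\beta|\leq1/(2rP)$. Then
$$ \Delta(\theta)\prec|E_{a/r}(\beta)|\big(|S(\theta)|+|W_{a/r}(\beta)|\big)+Pr. $$
\end{lemma}

\begin{proof}
It suffices to show that $T(\theta)-|W_{a/r}(\beta)|^2\prec Pr$. Let $a'/r'\neq a/r$ with $r'\leq P$, and put $m:=ar'-a'r\neq0$. Then $|\theta-a'/r'|\geq|m|/(2rr')$. By~\eqref{eq:Wcrude}, this fraction contributes $\prec(r/|m|)^2+(r/|m|)^{1+2\kappa}$ to $T(\theta)$. The integer $m$ determines $r'$ modulo $r$, and so it arises from $O(P/r)$ fractions. Summing over $m$, we get a total $\prec Pr$. If $r>P$, then the term $|W_{a/r}(\beta)|^2$ is absent from $T(\theta)$, but it is $\prec(x/r)^2\leq Pr$.
\end{proof}

\subsection{Divisor switching and the average over $q$}

\begin{lemma}\label{lem:switch}
Fix a smooth function $\Phi$ supported in $[\frac12,3]$. For $x^{1/2+6\kappa}\leq Q\leq x$, we have
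$$ \sum_{q\ {\rm odd}}\Phi(q/Q)\cR(q)\ll_\Phi x^{3/2+5\kappa}. $$
\end{lemma}

\begin{proof}
Put $R:=x/Q$. We fix the complementary divisor $k$ and sum over $q$ first. The left hand side becomes
$$ \sum_{0<|k|\leq2R}\int_0^1\Delta(\theta)\sum_{q\ {\rm odd}}\Phi(q/Q)\e(-qk\theta)\dd\theta. $$
By Poisson summation, the inner sum is $\ll_AQ(1+Q\|2k\theta\|)^{-A}$ for any $A>0$. As $\int_0^1|\Delta|\leq B+M(P)\ll x$, the pairs $(k,\theta)$ with $\|2k\theta\|>x^\kappa/Q$ contribute $O(1)$.

For the other pairs we have $\theta=a/r+\beta$, with $r\mid2k$ and $|\beta|\leq x^\kappa/(2|k|Q)$. In particular,
$$ 2|k|(1+x|\beta|)\leq5x^\kappa R. $$
For given $a/r$ and $\beta$, the number of such $k$ is $\ll x^\kappa R/(r(1+x|\beta|))$. There are none unless $r(1+x|\beta|)\leq5x^\kappa R\leq P/4$. Splitting dyadically, we obtain the bound
\begin{equation}\label{eq:dyadic}
\prec1+x^{1+\kappa}\max_{1\leq H\leq P/4}\frac1H\sum_{r<2H}\int_{H\leq r(1+x|\beta|)<2H}\ \sums_{a\mod r}|\Delta(a/r+\beta)|\dd\beta.
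\end{equation}
Lemma~\ref{lem:Delta} applies throughout this range. We have $W_{a/r}(\beta)\prec x/H$ by~\eqref{eq:Wcrude}, and the sum of $|E_{a/r}(\beta)|^2$ over $a$ is $\ll x^{1+3\kappa}H$ by~\eqref{eq:E} with $N=2H/r$. Using $|S|\leq|W|+|E|$ and Cauchy--Schwarz, we get
$$ \sums_{a\mod r}|\Delta(a/r+\beta)|\prec\frac xH\big(rx^{1+3\kappa}H\big)^{1/2}+x^{1+3\kappa}H+Pr^2\ll x^{3/2+3\kappa}. $$
The variable $\beta$ runs over a set of measure $\ll H/(rx)$. Hence~\eqref{eq:dyadic} is $\prec x^{3/2+4\kappa}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Take $\kappa\leq\eps/6$. By Lemmas~\ref{lem:formula} and~\ref{lem:switch} and the continuity of $G$,
$$ \sum_{q\ {\rm odd}}\Phi(q/Q)V(x;q)=\frac{QB}2\Big(G(\vth_Q)\int_\R\Phi(t)\dd t+o(1)\Big) $$
for each fixed $\Phi$ as above. Since $V(x;q)\geq0$, the result follows on approximating the indicator function of $(1,2]$ from above and from below.
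\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii) and (iii)]
Let $\sqrt x\leq q\leq x$, $N:=x^\kappa$ and $1\leq P'\leq x^{1/2-4\kappa}$. Let $\cJ_q$ be the set of pairs $(a/r,j)$ such that
$$ 0\leq a<r\leq P',\qquad j\in\Z,\qquad0<|j/q-a/r|\leq N/x. $$
The fractions $a/r$ are more than $2N/x$ apart modulo $1$, so each class $j\bmod q$ occurs at most once. The denominator $d$ of $j/q$ satisfies $1/(dr)\leq N/x$. Thus $A_d\prec Nr$, and in particular $|A_d|^2\ll x$. Put
$$ \cE(q):=\frac1q\sum_{(a/r,j)\in\cJ_q}\Big(x+\sup_{|\beta|\leq N/x}|E_{a/r}(\beta)|^2\Big). $$
In the first formula of~\eqref{eq:parseval} we keep only the fractions $j/q$ which occur in $\cJ_q$. The triangle inequality gives
$$ V(x;q)^{1/2}\geq\Big(\frac1q\sum_{(a/r,j)\in\cJ_q}|W_{a/r}(j/q-a/r)|^2\Big)^{1/2}-O\big(\cE(q)^{1/2}\big). $$
By Lemma~\ref{lem:sampling}, it follows that
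\begin{equation}\label{eq:lower}
V(x;q)\geq M(P')-M(x/q)-o(B)\qquad\text{whenever }\cE(q)\leq x^{1-\kappa}.
\end{equation}

For (ii), we take $P'=q^{1/2}x^{-4\kappa}$. Each $a/r$ occurs in at most $3N$ pairs, so~\eqref{eq:E} gives
$$ \cE(q)\ll x^{1+3\kappa}N^2P'^2/q=x^{1-3\kappa}. $$
By~\eqref{eq:lower} and~\eqref{eq:MG}, we have $V(x;q)\geq(G(\vth_q)-G(1-\frac12\vth_q+4\kappa)-o(1))B$.

For (iii), we take $P'=x^{1/2-4\kappa}$ and sum over $Q<q\leq2Q$. For given $a/r$, the non-zero integer $jr-aq$ takes $O(NQr/x)$ values, and each of them determines $q$ modulo $r$. Thus $a/r$ occurs for $O(NQ^2/x)$ pairs $(q,j)$, and~\eqref{eq:E} gives
$$ \sum_{Q<q\leq2Q}\cE(q)\ll Qx^{3\kappa}N^2P'^2=Qx^{1-3\kappa}. $$
Hence~\eqref{eq:lower} applies to all but $O(Qx^{-2\kappa})$ of these moduli, and for them we obtain $V(x;q)\geq(G(\vth_q)-G(\frac12+4\kappa)-o(1))B$.

In both cases we conclude by taking $\kappa$ small, since $G$ is uniformly continuous on $[\frac12,1]$.
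\end{proof}

\subsection{Almost all moduli}

\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
By Dirichlet's theorem, every $\theta$ can be written as $a/r+\beta$ with $r\leq2P$ and $|\beta|\leq1/(2rP)$. Applying~\eqref{eq:E} with $N=2P/r$, we see that $|E_{a/r}(\beta)|^2\ll x^{3/2+3\kappa}$. Moreover, $|W_{a/r}(\beta)|^2$ is at most $T(\theta)$ if $r\leq P$, and is $\prec x$ otherwise. By Parseval's identity and Lemma~\ref{lem:Delta},
$$ \sum_h|\widehat\Delta(h)|^2\prec x^{3/2+3\kappa}\int_0^1\big(|S(\theta)|^2+T(\theta)+x\big)\dd\theta+x^2\ll x^{5/2+3\kappa}. $$
The divisor bound and Cauchy--Schwarz now give
$$ \sum_{q\leq x}|\cR(q)|\prec\sum_{0<|h|\leq x}|\widehat\Delta(h)|\ll x^{7/4+2\kappa}. $$
Therefore $|\cR(q)|\leq x^{1-\kappa}$ for all but $O(x^{3/4+4\kappa})$ moduli $q\leq x$. We discard these exceptions, together with the moduli $q<x^{3/4}$. For every remaining odd $q$, Lemma~\ref{lem:formula} gives $V(x;q)=(G(\vth_q)+o(1))B$. Taking $\kappa\leq\eps/4$ completes the proof.
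\end{proof}

\end{document}
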